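\documentclass[aps,onecolumn,a4paper,11pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{\large\bf Exact bouncing cosmologies in a warped extra dimension\\ and the necessity of closed branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, from the full five dimensional equations, for which spatial curvatures a two brane warped
universe can be free of singularities. Suppose that bulk and brane matter obey the null energy condition and
that no horizon separates the branes. Then every open model is singular, and every non-singular flat model is
static, whatever the stabilization mechanism. For closed branes we construct exact, geodesically complete
bounces that include the back-reaction of the stabilizing field and keep the gauge hierarchy constant at all
times. In one of them the radion fluctuation obeys a decoupled equation, and we prove that it stays bounded
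through the bounce. We also give an exact collision-free bounce driven by the radion alone.
\end{abstract}
\maketitle

\section{Introduction}

A warped fifth dimension offers a geometric origin for the ratio of the electroweak and Planck scales.
In the Randall-Sundrum (RS) model \cite{RS} this ratio is set by the distance between two 3-branes, the radion,
which the Goldberger-Wise (GW) mechanism \cite{GW} fixes by means of a bulk scalar.

The same geometry modifies the Friedmann equation, and so might remove the big bang singularity.
Das, Maity, Paul and SenGupta \cite{DMPS} studied this possibility in the low energy effective theory of
\cite{kanno}. On an open visible brane they found the bounce
\begin{equation}
 a_v(t)=\sqrt{t^2+a_0^2}. \label{target}
\end{equation}
The branes collide shortly afterwards. To prevent this they added a time dependent GW field, without solving for
its back-reaction on the bulk, and recovered the required hierarchy as $t\to\infty$.
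A spatially flat bounce was later obtained from an effective radion action with a phantom regime \cite{BPS}.

Five dimensional treatments have met other difficulties. A single brane bounces in a charged black hole
background \cite{mukherji}, but only after crossing a Cauchy horizon \cite{hovdebo}. A recent model moves the
bounce outside the horizon by using a bubble wall in place of the orbifold \cite{sherpa}. The collisionless two
brane cycles of \cite{saridakis} pass through zero scale factor, and the bounces of \cite{shtanov} need a timelike
extra dimension. The exact stabilized solutions of \cite{dewolfe,kanti2} have maximally symmetric branes.

In four dimensional Einstein gravity, Burwig and Easson \cite{burwig} have shown that a complete, non-static FRW
universe obeying the averaged null energy condition must be closed. This does not settle the matter for branes.
The induced metric does not obey the four dimensional Einstein equations, and time dependent extra dimensions have
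been proposed as a way around such restrictions \cite{kachru,bala,faruk}. We therefore address the following
question:
\begin{itemize}
 \item When can a two brane universe bounce, with no singularity or collision anywhere in the five dimensional
 spacetime, if its matter obeys the null energy condition?
\end{itemize}
For branes in causal contact, we show that this is possible if and only if they are spatially closed.
The negative part of the answer holds for arbitrary matter and uses no low energy expansion. It excludes the
stabilized open scenario of \cite{DMPS}. The positive part achieves the aim of that scenario. The same scale
factor (\ref{target}) arises on a closed brane in an exact solution, with a stable radion and the full hierarchy at
every instant.

Section \ref{model} sets up the model. Section \ref{nogo} treats open and flat branes, and
section \ref{closed} presents the closed solutions. The stability of the radion is the subject of
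section \ref{radion}, after which we conclude.

\section{Two brane cosmology in five dimensions}\label{model}

We work on $S^1/Z_2$, in units where the five dimensional gravitational coupling is $\kappa^2=1$. The action is
\begin{equation}
 S=\int d^5x\sqrt{-G}\,\Big[\frac12R^{(5)}+\mathcal L_{bulk}\Big]
 +\sum_{i=hid,vis}\int d^4x\sqrt{-g_i}\,\mathcal L_i .
\end{equation}
Let $T_{MN}$ be the bulk stress tensor, including the cosmological constant, and let $S_{\mu\nu}$ be the stress
tensor of a brane, including its tension. The field equations and junction conditions are
\begin{equation}
 R_{MN}=T_{MN}-\frac13TG_{MN},\qquad
 \mathcal K_{\mu\nu}=-\frac12\Big(S_{\mu\nu}-\frac13S^\alpha_\alpha\,g_{\mu\nu}\Big), \label{field}
\end{equation}
where the extrinsic curvature $\mathcal K_{\mu\nu}$ is taken with the normal pointing into the bulk.

A cosmology that is homogeneous and isotropic in three dimensions has the metric
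\begin{equation}
 ds^2=a^2(t,\varphi)\,\big[\hat g+d\Sigma_K^2\big]. \label{metric}
\end{equation}
Here $\Sigma_K$ is a complete 3-space of constant curvature $K=0,\pm1$. The metric $\hat g$ is a Lorentzian metric
on the strip $t\in I$, $0\le\varphi\le\pi$, where $I$ is an open interval. Lines of constant $t$ are spacelike and
lines of constant $\varphi$ are timelike. The hidden brane is at $\varphi=0$ and the visible brane, with scale factor
$a_v$, is at $\varphi=\pi$. Both $\hat g$ and $a>0$ are smooth up to the branes, so a collision can occur only at an
end of $I$.

We use two conditions.
\begin{itemize}
 \item[(E)] \emph{Null energy condition.} $T_{MN}P^MP^N\ge0$ for all null vectors $P$, and
 $S_{\mu\nu}P^\mu P^\nu\ge0$ for all null vectors tangent to a brane.
 \item[(C)] \emph{Causal contact.} Every light ray of $\hat g$, followed to the future or to the past, reaches a
 brane.
\end{itemize}
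Condition (E) allows tensions of either sign, and minimally coupled scalars with arbitrary bulk and brane
potentials. Condition (C) says that no horizon separates the branes.
As in the singularity theorems, we call the spacetime \emph{singular} if some null geodesic runs to an end of $I$ in
finite affine length. This covers curvature singularities, collisions and Cauchy horizons.

Condition (E) can be expressed on the strip. Take a timelike geodesic of $\hat g$ with arc length $\eta$ and unit
tangent $u$, and a geodesic of $\Sigma_K$ with unit tangent $e$. Together they form a null geodesic of
(\ref{metric}), whose affine parameter is given by
\begin{equation}
 d\lambda=a^2d\eta .
\end{equation}
Put $w=1/a$ and $Q=\hat R_{ab}u^au^b=-\hat R/2$, and let a prime denote $d/d\eta$. The conformal transformation law
of the Ricci tensor gives
\begin{equation}
 \mathcal E\equiv T_{MN}(u+e)^M(u+e)^N=Q+2K+3\frac{w''}{w}\ \ge0 . \label{bulknec}
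\end{equation}
Near either brane choose Gaussian coordinates $\hat g=-J^2d\tau^2+dx^2$, with the bulk at $x\ge0$.
The component of $\mathcal K_{\mu\nu}$ along a tangent null vector is a positive multiple of $-\partial_xJ$.
Hence eqn.(\ref{field}) and (E) give
\begin{equation}
 \partial_xJ\big|_{x=0}\ge0 . \label{branenec}
\end{equation}
The tension drops out. This convexity is the property behind the bulk shortcuts of \cite{ishihara}.

\section{Absence of a bounce for open and flat branes}\label{nogo}

Let $K\le0$ and assume (E) and (C). We study the longest curves of $\hat g$, which correspond to the fastest signals
along $\Sigma_K$. The strategy is that of the Lorentzian splitting theorems \cite{splitting} and their weighted
versions \cite{woolgar}. Those theorems concern spacetimes without boundary, so we give a direct proof. It uses only
the standard local properties of geodesics and the variation formulae for arc length \cite{oneill}.
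Below, $C$ denotes positive constants.

\subsection{Step 1: Longest curves}

Causal curves between two points $p,q$ of the strip are uniformly Lipschitz graphs over $t$, and length is upper
semicontinuous. A longest curve therefore exists. We denote its length by $L(p,q)$, and call the curve a
\emph{segment} when $L>0$.

We first check that a segment cannot be bent by a brane. Extend $\hat g$ smoothly a little beyond the branes.
By eqn.(\ref{branenec}), a geodesic near a brane, with affine parameter $r$, satisfies
\begin{equation}
 x_{rr}=-J\,\partial_xJ\;\tau_r^2\le C\tau_r^2\,|x| . \label{xeq}
\end{equation}
If it joins two nearby points of the strip, with $0\le r\le1$, then $C\tau_r^2<\pi^2$, and Sturm comparison forbids an
excursion into $x<0$. Short geodesics thus stay in the strip. Since short causal geodesics are the unique local
maximizers of length, every segment is a smooth timelike geodesic.

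If a segment touches a brane away from its ends, then $x=x_r=0$ there. Eqn.(\ref{xeq}) and Gronwall's inequality
then give $x\equiv0$. So a segment either lies in a brane or meets the branes at most at its ends.

The function $L$ is continuous where it is positive. Upper semicontinuity follows from the compactness used above.
Lower semicontinuity holds because points near $p$ and $q$ can be joined to a slightly shortened segment by short
timelike geodesics.

A geodesic all of whose compact pieces are segments is a \emph{ray} if it runs from a point to one end of $I$, and a
\emph{line} if it runs between both ends. Fix a slice $\Gamma=\{t=t_0\}$. Consider a sequence of segments that start
on or cross $\Gamma$, and whose far ends approach the ends of $I$. Their rapidities at $\Gamma$ are bounded.
Otherwise a subsequence of the rescaled tangents would converge to a null vector. By (C) the corresponding light ray
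crosses a brane transversally, so the late members of the subsequence would leave the strip.
A subsequence of the initial data therefore converges, and by continuity of $L$ the limiting geodesic is a ray or a
line.

In particular, choose points $p_j$ and $q_j$ on the visible brane that tend to the past and future ends of $I$.
The segments $c_j$ joining them accumulate at a line. From now on we assume:
\begin{itemize}
 \item[(R)] Every ray has infinite affine length $\int a^2d\eta$.
\end{itemize}
If (R) fails, the spacetime is singular.

\subsection{Step 2: The second variation}

Deform a segment with a parameter $s$, and let $\zeta(\eta)$ be the normal component of the variation field
$\partial_s$. The length of the deformed curve satisfies
\begin{equation}
 L_s=-\big[\hat g(u,\partial_s)\big],\qquad
 L_{ss}=-\big[\hat g(u,\hat\nabla_s\partial_s)\big]-\mathcal I,\qquad
 \mathcal I=\int(\zeta'^2-Q\zeta^2)\,d\eta, \label{variation}
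\end{equation}
where brackets denote the final value minus the initial one. Write $\zeta=w\xi$, so that
$\zeta'^2=w^2\xi'^2+w'(w\xi^2)'$. Eliminating $Q$ by eqn.(\ref{bulknec}) and integrating $ww''\xi^2$ by parts, we obtain
\begin{equation}
 \mathcal I=3\Big[\frac{w'}{w}\zeta^2\Big]+3\int\Big(\frac{d\xi}{d\lambda}\Big)^2d\lambda
 -\int\big(2\zeta'^2-2K\zeta^2+\mathcal E\zeta^2\big)\,d\eta . \label{index}
\end{equation}
For $K\le0$ each term in the last integrand is non-negative.

\subsection{Step 3: Open branes}

On a line, $\mathcal I\ge0$ for every $\zeta\ge0$ of compact support. (If the line lies in a brane, we deform it into
the bulk.) By (R), $\lambda$ takes all real values, so we may choose $\xi=\max(1-|\lambda|/\Lambda,\,0)$ for any
$\Lambda>0$. Then
\begin{equation}
 \int\big(2\zeta'^2-2K\zeta^2+\mathcal E\zeta^2\big)\,d\eta\le\frac6\Lambda . \label{key}
\end{equation}
As $\Lambda\to\infty$, $\zeta\to w$ and $\zeta'\to w'$ uniformly on compact intervals. For $K=-1$ this would force
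$w=0$, which is impossible. For $K=0$ it gives $w'=\mathcal E=0$, and so
\begin{equation}
 a=\text{constant}\quad\text{and}\quad Q=0\qquad\text{along every line.} \label{online}
\end{equation}

\subsection{Step 4: Flat branes}

Let $K=0$. We show that a line passes through every point of $\Gamma$. Let $s$ be the arc length on $\Gamma$,
$e_1=\partial_s$ its tangent and $e_0$ its future unit normal. Put
\begin{equation}
 D_j(s)=L\big(p_j,\Gamma(s)\big)+L\big(\Gamma(s),q_j\big).
\end{equation}
By (C) both terms are positive on all of $\Gamma$ for large $j$. So $D_j$ is continuous. It attains its maximum
$L(p_j,q_j)$ at the point $s_j$ where $c_j$ crosses $\Gamma$.

Let $\Lambda_j$ be the infimum of the affine lengths of the segments that join $\Gamma$ to $p_j$ or to $q_j$.
Then $\Lambda_j\to\infty$, since otherwise Step 1 would produce a ray of finite affine length.

At an interior point of $\Gamma$, take a segment arriving from $p_j$ and a segment leaving for $q_j$. Their tangents
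there are $u(\beta_-)$ and $u(\beta_+)$, where $u(\beta)=e_0\cosh\beta+e_1\sinh\beta$. By Step 1 the rapidities
$\beta_\pm$ are bounded uniformly in $s$ and $j$.

Now slide the junction along $\Gamma$, so that $\zeta=\cosh\beta_\pm$ there. On each segment let $\xi$ fall linearly
in $\lambda$ to zero over an affine length $\Lambda_j/2$. The deformed pieces stay in the interior of the strip.
The total length $\tilde D(s)$ is therefore a smooth function that touches $D_j$ from below.
Eqns.(\ref{variation}) and (\ref{index}) give, at the point of contact,
\begin{equation}
 \tilde D_s=\sinh\beta_+-\sinh\beta_-,\qquad
 \tilde D_{ss}\ge B(s,\beta_+)-B(s,\beta_-)-\epsilon_j ,
\end{equation}
where $\epsilon_j=C/\Lambda_j$ and
\begin{equation}
 B(s,\beta)=\hat g\big(u(\beta),\hat\nabla_se_1\big)+3\cosh^2\!\beta\;u^a(\beta)\,\partial_a\ln w .
\end{equation}
The function $B$ is smooth, and $|\beta_+-\beta_-|\le|\tilde D_s|$. Hence
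\begin{equation}
 \tilde D_{ss}\ge-C|\tilde D_s|-\epsilon_j , \label{support}
\end{equation}
with $C$ independent of $s$ and $j$.

We now apply the maximum principle for support functions \cite{calabi}. Let
$m(s)=\epsilon_j[e^{(C+2)(s-s_j)}-1]$, so that $m_s>0$ and $m_{ss}>Cm_s+\epsilon_j$ for $s\ge s_j$.
Consider the maximum of $D_j+m$ on an interval $[s_j,s_*]$.
\begin{itemize}
 \item It is not at an interior point. There we would have $\tilde D_s=-m_s$ and $\tilde D_{ss}\le-m_{ss}$, contradicting
 eqn.(\ref{support}).
 \item It is not at $s_j$. Sliding the unbroken curve $c_j$ towards $s_*$ leaves its length unchanged to first order,
 while $m_s>0$. This deformation is allowed even if $c_j$ lies in a brane.
\end{itemize}
So the maximum is at $s_*$, and $D_j(s_*)\ge L(p_j,q_j)-m(s_*)$. The same argument applies for $s_*<s_j$.

The broken curves through any given point of $\Gamma$ thus fall short of the maximal length by an amount that tends
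to zero, and so do all their pieces. A subsequence converges to a curve each piece of which is longest. By Step 1 this
curve is unbroken, so it is a line.

Since $t_0$ was arbitrary, every point of the strip lies on a line. By eqn.(\ref{online}), $\hat g$ is flat. By Step 1
the branes are themselves lines. The strip is simply connected, so there are functions $T,X$ with
$\hat g=-dT^2+dX^2$, where $X$ vanishes on the hidden brane and increases into the bulk.

By (C) every point is joined to the hidden brane by a light ray, so $X\ge0$ everywhere. Along a line $X$ is linear in
$\eta$, and $\eta$ takes all real values by (R) and eqn.(\ref{online}). Hence $X$ is constant along every line, and
eqn.(\ref{online}) gives $\partial_Ta=0$. We have proved the following.

\medskip\noindent\textbf{Result 1.}
\emph{Assume (E) and (C). If $K=-1$, then (R) fails and the spacetime is singular. If $K=0$, then either (R) fails and
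the spacetime is singular, or}
\begin{equation}
 ds^2=a^2(X)\,\big(dX^2-dT^2+d\vec x^{\,2}\big). \label{static}
\end{equation}
The RS and GW vacua have the form (\ref{static}), so the exception does occur.

\subsection*{Consequence for the visible brane}

One might hope that the singularity stays in the bulk while the visible brane bounces. For a stabilized warped model
this does not happen. Let $t\in\mathbb R$ be proper time on the visible brane and $H=\dot a_v/a_v$. Suppose that
\begin{itemize}
 \item[(i)] light crosses the bulk within a fixed time $\Delta$;
 \item[(ii)] $a(t,\varphi)\ge a_v(t)$, as RS warping requires;
 \item[(iii)] $H$ is bounded, and the brane is null complete, that is, $\int a_vdt$ diverges at both ends.
\end{itemize}
Compare the piece of a ray in $[t_1,t_1+3\Delta]$ with the curve that follows a light ray to the visible brane, stays on
it, and returns along a light ray. The ray is at least as long, so its affine length is at least
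\begin{equation}
 \Big(\min_{[t_1,t_1+3\Delta]}a_v\Big)^2\int_{t_1+\Delta}^{t_1+2\Delta}\frac{dt}{a_v}
 \ \ge\ C\int_{t_1}^{t_1+3\Delta}a_v\,dt ,
\end{equation}
where $C$ depends only on $\Delta\sup|H|$. Summing over the pieces proves (R). Under (E) and (i)--(iii), therefore,
either $K=+1$ or the spacetime is static.

The stabilized geometry proposed in \cite{DMPS} is
\begin{equation}
 ds^2=b^2(t)\,d\varphi^2+e^{2kb(t)(\pi-\varphi)}\big(-dt^2+a_v^2\,d\Sigma_{-1}^2\big),
\end{equation}
where $k$ is the bulk curvature scale, $b$ is positive and bounded, and $a_v$ bounces with bounded $H$.
It satisfies (i)--(iii) with $\Delta=\pi\sup b$. It thus cannot solve the five dimensional equations with a GW field or
any other matter obeying (E). Similarly, the flat bounce of \cite{BPS} has no non-singular five dimensional lift that
obeys (E) and (C).

\section{Exact cosmological solutions for closed branes}\label{closed}

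\subsection{A bulk theory with constant interbrane distance}

A fixed interbrane distance requires a pressure along the extra dimension that follows the trace of the four
dimensional stress tensor \cite{kanti1}. We obtain this pressure exactly from a two derivative action, by extending
the superpotential construction of \cite{dewolfe}.

Choose a function $A(y)$ on $0\le y\le d$ with $A'>0$, $A''>0$ and $A(d)=0$, and choose a potential $U(\chi)$. Primes on
$A$ and $U$ denote derivatives with respect to their arguments. For a stabilizing field $\Psi$ and a second scalar
$\chi$, take
\begin{gather}
 \mathcal L_{bulk}=-\frac12(\partial\chi)^2-\frac12Z\,(\partial\Psi)^2-V, \label{bulk}\\
 Z=3A''-e^{2A}U(\chi),\qquad V=-6A'^2+\frac32A''+\frac32e^{2A}U(\chi), \label{ZV}
\end{gather}
where $A$ is evaluated at $\Psi$. The brane Lagrangians are $\mathcal L_i=-V_i$, with
\begin{equation}
 V_i=\pm\big[6A'(y_i)+2Z(y_i,\chi)(\Psi-y_i)\big]+\gamma\,(\Psi-y_i)^2 . \label{Vi}
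\end{equation}
The upper sign and $y_i=0$ belong to the hidden brane, and the lower sign and $y_i=d$ to the visible brane.
We have $Z>0$ provided that
\begin{equation}
 \sup U<3\min\big(e^{-2A}A''\big). \label{healthy}
\end{equation}
The scalars then have positive kinetic terms, and (E) holds.

Consider the ansatz
\begin{equation}
 ds^2=dy^2+e^{-2A(y)}f_{\mu\nu}(x)\,dx^\mu dx^\nu,\qquad \Psi=y,\qquad\chi=\chi(x), \label{lift}
\end{equation}
in which $f_{\mu\nu}$ is the visible brane metric. Its Ricci tensor has $R_{\mu y}=0$ and
\begin{equation}
 R_{\mu\nu}=R_{\mu\nu}(f)+e^{-2A}(A''-4A'^2)f_{\mu\nu},\qquad R_{yy}=4A''-4A'^2 .
\end{equation}
The Einstein equations are $R_{MN}=\partial_M\chi\partial_N\chi+Z\partial_M\Psi\partial_N\Psi+\frac23VG_{MN}$.
Their $yy$ component and the $\Psi$ equation become, respectively,
\begin{equation}
 Z+\frac23V=4A''-4A'^2,\qquad \frac12\partial_\Psi Z-4A'Z=\partial_\Psi V . \label{identities}
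\end{equation}
By eqn.(\ref{ZV}), both hold identically in $\Psi$ and $\chi$. The junction conditions
\begin{equation}
 6A'=\pm V_i,\qquad 2Z\,\partial_y\Psi=\pm\partial_\Psi V_i,\qquad 2\,\partial_y\chi=\pm\partial_\chi V_i
\end{equation}
hold for every $\gamma$. Since $\partial_\chi V+\frac12\partial_\chi Z=e^{2A}U'$, the remaining equations are
\begin{equation}
 R_{\mu\nu}(f)=\partial_\mu\chi\,\partial_\nu\chi+Uf_{\mu\nu},\qquad \Box_f\chi=U'. \label{fourd}
\end{equation}
These are the equations of four dimensional Einstein gravity with a canonical scalar. Each of their solutions gives an
exact five dimensional solution, with interbrane distance $d$ and hierarchy $e^{-A(0)}$ everywhere.

Completeness carries over as well. A causal geodesic of (\ref{lift}) projects to a causal geodesic of $f$ with affine
parameter $\int e^{2A}d\lambda$, and $A$ is bounded. The transverse motion obeys $(dy/d\lambda)^2=c_1e^{2A}-c_2$ with
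constants $c_1,c_2$. A reflection at a brane only reverses $dy/d\lambda$, so the reflections are periodic and cannot
accumulate. Thus (\ref{lift}) is causally geodesically complete, reflections included, whenever $f$ is.

\subsection{The bouncing solution}

In this subsection and in section \ref{radion} we write $a(t)$ for $a_v(t)$. For a closed FRW metric,
eqn.(\ref{fourd}) reads
\begin{equation}
 \dot\chi^2=2\Big(\frac1{a^2}-\dot H\Big),\qquad U=\dot H+3H^2+\frac2{a^2},\qquad
 \ddot\chi+3H\dot\chi=-U'. \label{frw}
\end{equation}
We find $U$ from the scale factor by the method of \cite{ellis}. A similar potential, for a quadratic scale factor,
appears in \cite{burwig}. Eqn.(\ref{target}) gives $H=t/a^2$ and $\dot H=(a_0^2-t^2)/a^4$. The first two equations are
then solved by
\begin{equation}
 a=\sqrt{t^2+a_0^2},\qquad \chi=\ln\Big(1+\frac{t^2}{a_0^2}\Big),\qquad
 U=\frac{4e^{-\chi}-e^{-2\chi}}{a_0^2}. \label{bounce}
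\end{equation}
Both sides of the third equation equal $4/a^2-2a_0^2/a^4$.

The maximum of $U$ is $4/a_0^2$, at $\chi=-\ln2$, so eqn.(\ref{healthy}) holds for large enough $a_0$. Since $a\ge a_0$
for all real $t$, the metric $f$ is causally complete. Its curvature is bounded. Light crosses the bulk in the
constant time $\int_0^de^Ady$, so (C) holds.

The solution (\ref{bounce}) is special, in that $\dot a\to\pm1$. However, the same theory has complete bounces for an
open set of FRW data of eqn.(\ref{fourd}). To see this, put $z=a\dot\chi$. Eqn.(\ref{frw}) implies
\begin{equation}
 a\ddot a=\dot a^2+1-\frac{z^2}2,\qquad
 a\dot z=-2\dot az-\frac{U'}{U}\Big(3\dot a^2+3-\frac{z^2}2\Big).
\end{equation}
Consider the open region
\begin{equation}
 \dot a>1,\qquad 0<z<\sqrt{2\dot a^2+2},\qquad \chi>-\ln2 . \label{region}
\end{equation}
In it $\dot a$ and $\chi$ increase, and $0<-U'/U<1$. At $z=0$ we have $\dot z>0$. At the upper limit of $z$ we have
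$a\dot z<z(z-2\dot a)<0$. A solution therefore never leaves the region. The energy density decreases there, so the
solution exists for all later times.

Now start with $\dot a=\dot\chi=0$ and $\chi$ slightly above $-\ln2$. This solution stays close to global de Sitter
space until $\dot a>1$, with $z$ small and positive, and so enters (\ref{region}). Its time reverse does the same.
Because the region is open, so do all solutions with nearby data.

\medskip\noindent\textbf{Result 2.}
\emph{Under eqn.(\ref{healthy}), eqns.(\ref{lift}) and (\ref{bounce}) give an exact closed bounce that obeys (E) and (C).
It is causally geodesically complete, has bounded curvature, and has a constant hierarchy of any prescribed size. The
same theory has complete bounces for an open set of closed FRW data of eqn.(\ref{fourd}).}

\subsection{A bounce driven by the radion}

With the radion at rest, the bounce is supported by spatial curvature. The motion of the radion can also cause a bounce,
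as intended in \cite{DMPS}, and for closed branes it can do so without a collision. Take a bulk that contains only a
cosmological constant,
\begin{equation}
 ds^2=-F\,dT^2+\frac{dR^2}F+R^2d\Sigma_1^2,\qquad F=1+k^2R^2-\frac{a_1^2+a_2^2}{R^2},
\end{equation}
with $a_1<a_2$, and keep the region $a_v\le R\le a_h$ between the branes. For conserved brane matter of total density
$\rho_i$, the junction conditions reduce to \cite{kraus}
\begin{equation}
 \sqrt{F(a_i)+\dot a_i^2}=\pm\frac{\rho_ia_i}6 . \label{moving}
\end{equation}
The signs are as in eqn.(\ref{Vi}), and the dot refers to the proper time of each brane. Choose
\begin{equation}
 \rho_v=-6k+\frac{3a_1^2a_2^2}{k\,a_v^6},\qquad
 \rho_h=6k_h+\frac{9}{2k_ha_3\,a_h},\qquad k_h=\sqrt{k^2-\frac1{2a_3^2}} .
\end{equation}
The visible brane has the critical RS tension and carries a free massless scalar. That such matter can turn a negative
tension brane around was observed in \cite{lehners}. The hidden brane has a slightly subcritical tension and a fluid with
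$p=-2\rho/3$, as in the oscillating universe of \cite{graham}. Both obey (E). Squaring eqn.(\ref{moving}) gives
\begin{align}
 \dot a_v^2&=\frac{(a_v^2-a_1^2)(a_2^2-a_v^2)}{a_v^4}+\frac{a_1^4a_2^4}{4k^2a_v^{10}},\\
 \dot a_h^2&=\frac{(a_h-a_3)(2a_3-a_h)}{2a_3^2}+\frac9{16k_h^2a_3^2}+\frac{a_1^2+a_2^2}{a_h^2}.
\end{align}
Fix $a_1,a_2$ and take $k$ and $a_3$ large. In each equation the later terms are then a small perturbation of the first,
whose simple zeros persist. So $a_v$ oscillates forever between values close to $a_1$ and $a_2$, with $\rho_v<0$ as
eqn.(\ref{moving}) requires. Likewise $a_h$ oscillates between values close to $a_3$ and $2a_3$. The branes never meet,
and $a_h/a_v\gtrsim a_3/a_2$ can be as large as we wish.

Eqn.(\ref{moving}) gives $F>0$ at the smallest value of $a_v$, and $F$ increases with $R$. The bulk thus lies in a compact
range of $R$ outside the horizon, so (C) holds. Along any causal geodesic $dT/d\lambda\propto1/F$ is bounded, so the
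spacetime is non-singular in the sense of section \ref{model}.

At each visible bounce $a_v^2\dot H\simeq a_2^2/a_1^2-1$, which can be arbitrarily large. In four dimensional Einstein
gravity the null energy condition requires $a_v^2\dot H\le1$. For $a_2^2>2a_1^2$ this bounce is therefore an effect of
the fifth dimension. The hierarchy oscillates in this example. We make no claim about its stability, or about the
cumulative blueshift of repeatedly reflected light.

\section{Radion stabilization}\label{radion}

We return to the solution (\ref{lift}) and show that its constant interbrane distance is stable. As in \cite{GW,DMPS} we
take the stiff limit $\gamma\to\infty$, which fixes $\Psi$ on the branes.

Consider an arbitrary linear perturbation of the metric and of both scalars, with no symmetry assumed. Use $y=\Psi$ as the
fifth coordinate. Let $\nu=N\nabla\Psi$ be the unit normal of its level surfaces, and let $\theta_{\mu\nu}$ be their
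extrinsic curvature. Write
\begin{equation}
 N=1+n,\qquad \theta^\mu_\mu=-4A'(y)+\vartheta .
\end{equation}
The change in the proper distance between the branes is $\delta d(x)=\int_0^dn\,dy$.

The Raychaudhuri equation for $\nu$, combined with the Einstein equations, is
\begin{equation}
 \nu^M\partial_M\theta^\mu_\mu+\theta_{\mu\nu}\theta^{\mu\nu}+\frac{\mathcal D^2N}N
 =-(\nu^M\partial_M\chi)^2-\frac Z{N^2}-\frac23V , \label{ray}
\end{equation}
where $\mathcal D^2$ is the wave operator of a level surface. The traceless part of $\theta_{\mu\nu}$ and the derivative
$\nu^M\partial_M\chi$ vanish in the background, so they enter only at second order. By the first of
eqns.(\ref{identities}), $\delta\chi$ drops out of the remaining terms. To first order eqn.(\ref{ray}) is thus
\begin{equation}
 4A''n+\partial_y\vartheta-2A'\vartheta+e^{2A}\Box_fn=2Zn ,
\end{equation}
or, using eqn.(\ref{ZV}),
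\begin{equation}
 \Box_fn+\partial_y\big(e^{-2A}\vartheta\big)=2\big(e^{-2A}A''-U\big)\,n . \label{neq}
\end{equation}
On the branes $V_i=\pm6A'(y_i)$, so the junction conditions give $\vartheta=0$ there.

We now choose the warp factor so that $e^{-2A}A''$ equals a constant $h^2$:
\begin{equation}
 e^{-A(y)}=\cosh k(d-y)+\sqrt{1+h^2/k^2}\,\sinh k(d-y). \label{profile}
\end{equation}
It satisfies $A'^2=k^2+h^2e^{2A}$. In terms of the field $\sigma$ defined by $\sinh\sigma=(h/k)e^{A(\Psi)}$,
eqn.(\ref{bulk}) becomes
\begin{equation}
 \mathcal L_{bulk}=6k^2-\frac12(\partial\chi)^2
 -\frac12\Big(3-\frac{U(\chi)}{h^2}\Big)\Big[(\partial\sigma)^2-3k^2\sinh^2\sigma\Big].
\end{equation}
Integrating eqn.(\ref{neq}) from one brane to the other, we find
\begin{equation}
 \Box_f\,\delta d=m_r^2\,\delta d,\qquad m_r^2=2\big[h^2-U(\chi)\big]. \label{radioneq}
\end{equation}
The interbrane distance thus decouples from all other perturbations, on every solution of eqn.(\ref{fourd}).
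No Kaluza-Klein mode has been discarded.

As a check, take de Sitter branes, $U=3H^2$, and switch off the stabilizing field by letting $h\to H$.
Eqn.(\ref{radioneq}) then gives the known tachyonic value $m_r^2=-4H^2$ \cite{gen,frolov}.

For the bounce (\ref{bounce}), use the conformal time $\eta$, so that $t=a_0\sinh\eta$ and $a=a_0\cosh\eta$.
Expand $a\,\delta d$ in harmonics on $S^3$. The coefficient $v(\eta)$ of a harmonic of degree $\ell\ge0$ obeys
\begin{equation}
 v''+\Omega^2v=0,\qquad
 \Omega^2=\ell(\ell+2)-9+2h^2a_0^2\cosh^2\eta+\frac2{\cosh^2\eta}. \label{mode}
\end{equation}
Let $ha_0\ge2$. Then $\Omega$ increases with $|\eta|$. Since $7c^2-9+2/c^2\ge0$ for $c\ge1$, we also have
\begin{equation}
 \Omega\ge\frac12ha_0\cosh\eta\ge1 . \label{omegabound}
\end{equation}
The derivative of $v^2+v'^2/\Omega^2$ is $-2\Omega'v'^2/\Omega^3$, so this quantity is largest at the bounce.
Summing over the harmonics gives, for all $t$,
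\begin{equation}
 \|\delta d(t)\|^2\le\frac{a_0^2}{t^2+a_0^2}\Big(\|\delta d(0)\|^2+a_0^2\,\|\partial_t\delta d(0)\|^2\Big),
 \label{decay}
\end{equation}
where the norm is that of $L^2$ on the unit sphere.

We can also bound the net amplification between the far past and the far future. Put $\varrho=\Omega^{-1/2}$ and define
the adiabatic invariant
\begin{equation}
 \mathcal J=(v/\varrho)^2+(\varrho v'-\varrho'v)^2 ,
\end{equation}
which measures the occupation number of the mode. Eqn.(\ref{mode}) gives
$\mathcal J'=-2\varrho''v\,(\varrho v'-\varrho'v)$, so that $|\mathcal J'|\le\varrho|\varrho''|\mathcal J$.
By eqn.(\ref{omegabound}), the first two derivatives of $\Omega^2$ are bounded by a numerical multiple of $\Omega^2$.
Hence $\varrho|\varrho''|\le C/(ha_0\cosh\eta)$. Integrating, we find between any two times
\begin{equation}
 \big|\ln\mathcal J(\eta_2)-\ln\mathcal J(\eta_1)\big|\le\frac{\pi C}{ha_0}, \label{adiabatic}
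\end{equation}
where $C$ is a numerical constant independent of $\ell$.

\medskip\noindent\textbf{Result 3.}
\emph{For the warp factor (\ref{profile}) with stiff brane potentials, every linear perturbation of the interbrane distance
obeys eqn.(\ref{radioneq}). On the bounce (\ref{bounce}) with $ha_0\ge2$, it satisfies the bounds (\ref{decay}) and
(\ref{adiabatic}), uniformly in wavelength.}

\subsection*{Choice of the constants $d$, $h$ and $a_0$}

The condition $ha_0\ge2$ gives $U\le h^2$, so it also implies eqn.(\ref{healthy}). It does not involve $d$. The hierarchy is
\begin{equation}
 e^{-A(0)}=\cosh kd+\sqrt{1+h^2/k^2}\,\sinh kd ,
\end{equation}
which is about $10^{16}$ for $kd\simeq37$ and $h\lesssim k$. In this range all curvatures are at most of order $k^2$, as in
the RS vacuum.

For the profile (\ref{profile}) the hierarchy comes from a small boundary value of $\sigma$ on the hidden brane. One can
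instead use the GW profile of \cite{dewolfe}, $3A''=\alpha^2v_v^2\,e^{2\alpha(d-y)}$ with $0<\alpha\ll k$. It generates the
hierarchy from the comparable boundary values $v_v$ and $v_h=v_ve^{\alpha d}$. Result 2 then holds for $\alpha v_va_0>2$,
but the exact decoupling in Result 3 is special to eqn.(\ref{profile}).

\section{Conclusion}

We have studied two brane FRW cosmologies in five dimensional Einstein gravity, assuming the null energy condition and
causal contact between the branes. Such a universe can be time dependent and non-singular if and only if it is closed.
Open models are always singular, and non-singular flat models are static warped vacua. No stabilizing field obeying the
null energy condition can therefore rescue the open bounce of \cite{DMPS}.

Closed branes do not bounce in the empty, critically tuned model of \cite{DMPS}, but they do once suitable matter is
included. We realized the scale factor $\sqrt{t^2+a_0^2}$ in an exact, geodesically complete solution, with full
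back-reaction and a constant gauge hierarchy. Its radion has the exact mass squared $2(h^2-U)$ and is linearly stable for
$ha_0\ge2$. We also found an exact bounce driven by the radion, in which the branes never collide.

The bulk action (\ref{bulk}) was designed to admit these solutions, and we have not derived it from a more fundamental
theory. Our stability result concerns the interbrane distance at linear order. The remaining perturbations, and the
transfer of energy to matter on the visible brane, are left open.

\end{document}
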